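\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\let\g=\mathfrak
\newcommand{\0}{{\boldsymbol{0}}}
\newcommand{\1}{{\boldsymbol{1}}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gr}{\operatorname{gr}}
\def\DC{{\mathcal D}}
\def\HC{{\mathcal H}}
\def\LC{{\mathcal L}}
\def\NC{{\mathcal N}}
\def\OC{{\mathcal O}}
\def\SC{{\mathcal S}}
\let\e=\varepsilon
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}{Lemma}[section]
\numberwithin{equation}{section}

\title[Harmonic generalized functions on the nilpotent cone]{Harmonic generalized functions on the nilpotent cone, and Harish-Chandra's theorem for Lie superalgebras}
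\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g g$ be a complex semisimple Lie algebra. Consider a module over the differential operators on $\g g$ which is supported in the nilpotent cone and on which the Laplacian is locally nilpotent. We show that it is a direct sum of Lusztig's cuspidal modules. No equivariance is assumed.

This determines all finite dimensional representations of the algebra of invariant differential operators on $\g g$, and all harmonic generalized functions supported in the nilpotent cone of a real form of $\g g$.

We then extend the uniqueness part of Harish-Chandra's regularity theorem to all real forms of $\g{gl}(m|n)$, $\g{osp}(m|2n)$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$. For these complex superalgebras regarded as real ones, it holds exactly in type I. For $\g{osp}(2m+1|2n,\C)$, a superPfaffian is a counterexample.
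\end{abstract}

\maketitle

\section*{Introduction}

Let $\g g$ be a real reductive Lie algebra. Harish-Chandra \cite{HC65} proved that an invariant generalized function on $\g g$ which is finite under the invariant differential operators with constant coefficients is locally integrable. In particular, it is determined by its restriction to the regular semisimple set.

The superPfaffian of Lavaud \cite{Lav04a} is an invariant harmonic generalized function on the Lie superalgebra $\g{spo}(V)$. In general it is not locally integrable, and its components are not invariant under the even part. So Harish-Chandra's theorem does not say whether such a function is determined by its values on the regular set. With Lie superalgebras as his motivation, Lavaud posed this problem for vector valued functions and solved it for $\g{sl}(2,\R)$ \cite{Lav04b}.

We approach the problem by dropping invariance altogether. Let $\square$ be the Laplacian of an invariant form. Our results are the following.

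\medskip
a) Let $\g g$ be complex semisimple. A $\DC$-module on $\g g$, supported in the nilpotent cone, on which $\square$ is locally nilpotent, is automatically equivariant. It is a direct sum of cuspidal modules (Theorem \ref{th:rigid}).

b) The finite dimensional modules over the algebra $\DC(\g g)^G$ of invariant differential operators are completely reducible. The simple ones are the nonzero multiplicity spaces of the cuspidal modules (Theorem \ref{th:fd}).

c) On a real semisimple Lie algebra, we find all solutions of $\square^kT=0$ supported in the nilpotent cone (Theorem \ref{th:real}). They control the support of every eigenfunction of $\square$, invariant or not (Theorem \ref{th:supp}).

d) On any real form of $\g{gl}(m|n)$, $\g{osp}(m|2n)$, $D(2,1;\alpha)$, $G(3)$ or $F(4)$, an invariant eigenfunction of $\square$ is determined by its restriction to the regular set of the even part. For the complex superalgebras themselves, regarded as real, this is true in type I and false in type II (Theorem \ref{th:super}).

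\medskip
For equivariant modules, a) follows from work of Lusztig and Mirkovi\'c \cite{Lus84,Lus87,Mir04}; see also \cite{Gun18}. Without equivariance it is not clear that the cyclic submodules are even holonomic. The obvious bound for their characteristic varieties is the nilpotent bicone, whose dimension is three times the number of positive roots \cite{CM09}. The main step of this article (Proposition \ref{prop:cois}) cuts this bound down to the commuting pairs. The use of $\DC$-modules for Harish-Chandra's theorem goes back to \cite{HK84}; see also \cite{GL04}. Involutivity of the characteristic variety was used in \cite{AS08} to show that non-distinguished orbits carry no invariant solutions.

A second motivation is a question of Schwarz \cite{Sch02}. For a module $V$ over a reductive group $G$, he asked whether $\DC(V)^G$ has finite dimensional representations and whether they are completely reducible. He answered this for the adjoint representation of $SL(3)$. Musson and Rueda \cite{MR05} treated tori, and showed that there are enough such representations when zero is not a weight of $V$. Result b) answers the question for every adjoint representation of a semisimple group. For $\g{sl}(n)$, finite dimensional multiplicity spaces of cuspidal modules already appear in \cite[\S9]{CEE09}.

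Result d) is the part of Harish-Chandra's theorem which survives for superalgebras. Local integrability fails, and so does analyticity on the regular set: any generalized function of the supertrace on $\g{gl}(n|n,\R)$ is invariant and harmonic. We do not treat $\g{psl}(n|n)$, nor functions on supergroups.

\section{Prerequisites}

\subsection{Notations}
Every Lie algebra or superalgebra $\g g$ below carries a non degenerate invariant even supersymmetric form $\langle\ ,\ \rangle$, which may be chosen arbitrarily. We put $Q(X)=\langle X,X\rangle$ and denote by $\square$ the associated Laplacian. The centralizer of $X$ is $\g g^X$. Generalized functions are complex valued. One is called \emph{$\square$-finite} if a nonzero polynomial in $\square$ annihilates it.

Let $\g g$ be complex semisimple. We denote by $G$ the simply connected group and by $\NC$ the nilpotent cone. The ideal $J\subset\C[\g g]$ is generated by the invariants without constant term. We denote by $\DC$ the algebra of differential operators on $\g g$ with polynomial coefficients, by $E$ the Euler operator, and by $\tau:U(\g g)\to\DC$ the homomorphism given by the adjoint action.

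\subsection{Coisotropic subvarieties}
We identify $T^*\g g$ with $\g g\times\g g$. A closed subvariety is \emph{coisotropic} if its ideal is stable under the Poisson bracket. Its irreducible components are then coisotropic, and it is preserved by the Hamiltonian flow of any function which vanishes on it. The characteristic variety of a finitely generated $\DC$-module is coisotropic \cite{Gab81}.

\subsection{Distinguished nilpotent elements}\label{sec:dist}
We refer to \cite[Chapters 5 and 13]{Car85} and \cite{Som98}. Let $\g g$ be simple. A nilpotent element $e$ is \emph{distinguished} if $\g g^e$ consists of nilpotent elements. Let $(e,h,f)$ be an $\g{sl}(2)$-triple. The eigenvalues of $\ad h$ are then even. We write $\g g(j)$ for the eigenspace of eigenvalue $2j$, and call $j$ the \emph{degree}. The map $\ad e:\g g(j)\to\g g(j+1)$ is injective for $j\le0$ and surjective for $j\ge0$. The spaces $\g g(-1)=[\g g(0),f]$ and $\g g(\ge0)$ generate $\g g$.

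If $\g g$ is not simply laced, the non regular distinguished elements are as follows.
\begin{itemize}
\item In $\g{so}(2n+1)$, they have at least three Jordan blocks, of distinct odd sizes.
\item In $\g{sp}(2n)$, they have at least two Jordan blocks, of distinct even sizes.
\item The diagrams of $G_2(a_1)$ and $F_4(a_3)$ have one nonzero label, on a long root.
\item The orbits $F_4(a_1)$ and $F_4(a_2)$ contain the regular nilpotent elements of the subalgebras $B_4$ and $C_3+A_1$ respectively.
\end{itemize}

We call $a\in\g g$ \emph{minimal} if it is conjugate to a long root vector. Then $(\ad a)^2y$ is a constant multiple of $\langle a,y\rangle a$ for all $y$.

\subsection{Cuspidal modules}\label{sec:cusp}
Let $\OC$ be a $G$-orbit in $\g g$ and $\LC$ an irreducible equivariant local system on $\OC$. We denote by $M(\OC,\LC)$ the corresponding simple $\DC$-module. It is \emph{clean} if it agrees with both derived extensions, $j_!$ and $j_*$, of its restriction to the complement of $\overline\OC\setminus\OC$. We use the following results \cite{Lus84,Lus86,Lus87,Mir04}.

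\smallskip
(L1) An equivariant $\DC$-module supported in $\NC$ is a direct sum of modules $M(\OC,\LC)$. The operator $E$ is locally finite on them.

(L2) For $\OC\subset\NC$, the Fourier transform of $M(\OC,\LC)$ is supported in $\NC$ if and only if the pair $c=(\OC,\LC)$ is cuspidal. We then write $M_c$ for this module. In that case $M_c$ is clean, $\OC$ is distinguished, and $\LC$ is not trivial (if $\g g\neq0$).

(L3) The cuspidal pairs of a product are the products of cuspidal pairs. For $SL(n)$ they are the local systems on the regular orbit with faithful central character. The other simple groups with a cuspidal pair are the exceptional groups, $Sp(2n)$ with $n$ triangular, and $Spin(N)$ with $N$ square or triangular.

\subsection{Lie superalgebras}\label{sec:list}
We consider the following complex Lie superalgebras, with nonzero odd part \cite{Kac77}.
\begin{itemize}
\item Type I: $\g{gl}(m|n)$ and $\g{osp}(2|2n)$.
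\item Type II: $\g{osp}(m|2n)$ with $m\ne2$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$.
\end{itemize}
We regard $\g{osp}(4|2)$ as $D(2,1;1)$. As in \cite{Lav04a}, a generalized function on a real superalgebra $\g g$, defined on an open set $\Omega\subset\g g_\0$, is a generalized function on $\Omega$ with values in $\Lambda(\g g_\1^*)\otimes\C$. It is \emph{invariant} if all adjoint vector fields, even and odd, annihilate it. The \emph{regular set} is the set of regular semisimple elements of the reductive Lie algebra $\g g_\0$.

\section{The nilpotent cone I: differential equations}

In this section $\g g$ is complex semisimple. We prove:

\begin{theo}\label{th:rigid}
Let $M$ be a $\DC$-module. The following are equivalent.
\begin{enumerate}
\item Each element of $M$ is annihilated by a power of $J$ and by a power of $\square$.
\item $M$ is a direct sum of cuspidal modules $M_c$.
\end{enumerate}
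\end{theo}

The proof is in section \ref{sec:proofrigid}. It rests on a geometric statement.

\begin{prop}\label{prop:cois}
Let $C\subset\g g\times\g g$ be a coisotropic subvariety, stable under $G$ and under the maps $(X,\xi)\mapsto(X,t\xi)$. Assume that $X\in\NC$ and $Q(\xi)=0$ on $C$. Then $[X,\xi]=0$ on $C$.
\end{prop}

\subsection{Examples}
The flow of $Q(\xi)$ is $(X,\xi)\mapsto(X+t\xi,\xi)$. So for $(X,\xi)\in C$, the whole span of $X$ and $\xi$ lies in $\NC$. For $\g{sl}(2)$ this forces $X$ and $\xi$ to be proportional, which proves the proposition. For $\g{sl}(3)$ it is not enough. The matrices $E_{12}+E_{23}$ and $E_{21}-E_{32}$ span a plane of nilpotent matrices, and they are not even simultaneously triangularizable.

\subsection{Proof of Proposition \ref{prop:cois}: the general argument}
Let $Q_i$ be the Killing form of a simple factor $\g g_i$. Two brackets of $Q_i(X)$ with $Q(\xi)$ show that $Q_i(\xi)$ vanishes on $C$. So the closure of the projection of $C$ to $\g g_i\times\g g_i$ satisfies the same hypotheses. We may therefore assume that $\g g$ is simple, that $Q$ is the Killing form, and that $C$ is irreducible.

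Let $\OC$ be the dense orbit in the first projection of $C$, and let $e\in\OC$. We put
$$C_e=\{\xi\,/\,(e,\xi)\in C\},\qquad Z=[e,C_e],\qquad \g q=Z^\perp .$$
We must show that $Z=\{0\}$.

We have just seen that $C_e\subset\NC$. The flows of the functions of $X$ which vanish on $\OC$ translate $C_e$ by the conormal space $\g g^e$. Thus $C_e+\g g^e=C_e$. Hence $e$ is distinguished, $Z$ is a closed cone, and
\begin{equation}\label{eq:nil}
[e,\xi]\in Z\ \Longrightarrow\ \xi\text{ is nilpotent.}
\end{equation}
Since $Q$ vanishes on $C_e+\g g^e$, we have $C_e\subset(\g g^e)^\perp=[e,\g g]$. Therefore
\begin{equation}\label{eq:ker}
Z\subset(\ad e)^2\g g,\qquad \g q\supset\ker(\ad e)^2 .
\end{equation}

The part of $C$ over $\OC$ is the inverse image of a coisotropic subvariety of $T^*\OC$. Pull this subvariety back by the submersion $G\to\OC$. We get a coisotropic subvariety of $T^*G$, which is $G\times Z$ in the left trivialization. For $a\in\g q$, the function $(g,z)\mapsto\langle a,z\rangle$ vanishes on it, and the flow of this function is right translation by $\exp(ta)$. Hence \emph{$Z$ is stable under $\exp\ad\g q$, and $\g q$ is a subalgebra.} By (\ref{eq:ker}), $h\in\g q$. So the term of lowest degree of an element of $Z$ belongs to $Z$.

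Let $z=[e,\xi]$ lie in $Z\cap\g g(\ge1)$. Then $\xi$ is a nilpotent element of $\g g(\ge0)$. Its component in $\g g(0)$ is nilpotent and commutes with $h$. So $\langle\xi,h\rangle=0$, that is
\begin{equation}\label{eq:f}
\langle z,f\rangle=0\qquad\text{for }z\in Z\cap\g g(\ge1).
\end{equation}
If $Z\subset\g g(\ge1)$, then $\g q$ contains $\g g(\ge0)$ and $f$. Thus $\g q=\g g$, and we are done.

We assume the contrary and look for a contradiction. Let $m\ge1$ be the smallest integer with $Z\subset\g g(\ge1-m)$. Then $\g q\supset\g g(\ge m)$. Let $\g h\subset\g g(0)$ be a Cartan subalgebra. By Borel's fixed point theorem there is a nonzero $\mu\in Z\cap\g g(1-m)$ which is an eigenvector of $\g h\cap\g q$. By (\ref{eq:ker}) we can write
$$\mu=[e,\xi],\qquad \xi=[e,\eta],\qquad 0\neq\eta\in\g g(-m-1).$$
We say that $a\in\g g(m)$ is \emph{good} if $(\ad a)^2\mu=0$. Let $S$ be the set of roots $\beta$ such that $\mu$ has a nonzero component along the root vector $e_{-\beta}$.

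\begin{lemme}\label{lem:good}
\begin{enumerate}
\item If $a$ is good, the element $s\in\g g(0)$ defined by $[e,s]=[a,\mu]$ is nilpotent.
\item $[f,\mu]$ is nonzero and is orthogonal to all good elements. In particular the good elements do not span $\g g(m)$.
\item Minimal elements of $\g g(m)$ are good.
\item Assume $\g g\ne G_2$. If $e_\alpha\in\g g(m)$ is not good, then $\alpha$ is short and $\alpha-\beta$ is a root for some long $\beta\in S$. In particular $S$ contains a long root.
\end{enumerate}
\end{lemme}

\begin{proof}
If $a$ is good, $\mu+t[a,\mu]=\Ad(\exp ta)\mu$ lies in $Z$. Letting $t\to\infty$ gives $[a,\mu]\in Z\cap\g g(1)$. Now (1) follows from (\ref{eq:nil}), and the orthogonality in (2) from (\ref{eq:f}). We have $[f,\mu]\ne0$ because $[e,\g g]\cap\g g^f=0$. Assertion (3) holds because $\langle a,\mu\rangle=0$ for degree reasons. For (4), there is $\beta\in S$ with $(\ad e_\alpha)^2e_{-\beta}\ne0$, and $\beta\ne\pm\alpha$ for degree reasons. Outside $G_2$, a string of three roots $-\beta,\alpha-\beta,2\alpha-\beta$ has $\alpha$ short and $\beta$ long.
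\end{proof}

By (2) and (3), we have a contradiction whenever $\g g(m)$ is spanned by minimal elements. This covers the following cases.
\begin{itemize}
\item All simply laced $\g g$.
\item The orbits $G_2(a_1)$ and $F_4(a_3)$. Each nonzero $\g g(m)$ is an irreducible $\g g(0)$-module which contains a long root vector.
\item Non regular $e$ in $\g{so}(2n+1)=\Lambda^2V$. The kernel of $h$ in $V$ has dimension at least $3$, so every eigenspace of $h$ is spanned by isotropic vectors. Hence $\g g(m)$ is spanned by elements $u\wedge v$ with $u,v$ spanning an isotropic plane.
\end{itemize}

\subsection{Regular elements}\label{sec:reg}
Let $e=\sum e_\gamma$ be regular, where $\gamma$ runs over the simple roots. Then $\g g(0)=\g h$, and the degree of a root is its height. If $m=1$, then $\mu\in\g h$ and all root vectors of height $1$ are good, which is impossible. So $m\ge2$.

We say that $\alpha$ is \emph{above} $\beta$ if $\alpha-\beta$ is a simple root. Since $\eta\neq0$, each root in $S$ has a root above it. A nilpotent element of $\g h$ is zero, so Lemma \ref{lem:good}(1) gives $[e_\alpha,\mu]=0$ for good $e_\alpha$. Thus:
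\begin{equation}\label{eq:above}
\text{if $\alpha$ is above some $\beta\in S$, then $e_\alpha$ is not good, and so $\alpha$ is short.}
\end{equation}

\begin{lemme}\label{lem:eta}
The element $\eta$ is not a root vector.
\end{lemme}

\begin{proof}
Suppose that $\eta$ has weight $-\beta$. Choose $\delta\in\g g(m+1)$ of weight $\beta$ with $[\delta,\eta]=\beta^\vee$. The element $e+\delta$ is conjugate to $e$ under $\exp\g g(\ge m)$, and this group preserves $Z$. By (\ref{eq:nil}), every solution $\xi'$ of $[e+\delta,\xi']=\mu$ is nilpotent.

There is a solution $\xi'=\xi+s+w+\cdots$, with terms of degrees $-m,0,m,2m,\dots$, where $[e,s]=-[\delta,\xi]$ and $[e,w]=-[\delta,s]$. We have
$$\langle\xi,w\rangle=-\langle\eta,[e,w]\rangle=\langle\eta,[\delta,s]\rangle=-\langle\beta^\vee,s\rangle .$$
So $Q(\xi')=0$ reads $\langle s,s\rangle=2\langle\beta^\vee,s\rangle$.

On the other hand $[e,s]=[\delta,[\eta,e]]=\sum c_\gamma e_\gamma$. The representation theory of $\g{sl}(2)$ gives $c_\gamma\ge0$, with equality only if $[\eta,e_\gamma]=0$. So the numbers $\gamma(s)=-c_\gamma$ are $\le0$ and not all zero. Hence $\langle s,s\rangle>0\ge\langle\beta^\vee,s\rangle$, a contradiction.
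\end{proof}

\subsubsection{Type $G_2$}
There is at most one root of height $m+1$. This contradicts Lemma \ref{lem:eta}.

\subsubsection{Types $B_n$ and $C_n$}
Choose a weight basis of the standard module in which $e=\sum E_{i,i+1}$. Then $\eta$ and $\mu$ each occupy one diagonal. The entries of $\mu$ are the second differences of the entries of $\eta$, extended by zero. So $\mu$ has at least three nonzero entries. If these are confined to three consecutive places, $\eta$ has only one nonzero entry.

In type $B_n$ ($n\ge3$), we number the short roots so that $\e_j$ has height $j$. Apart from the highest root, the only positive long root with no long root above it is $\e_n-\e_1$. Since $S$ contains a long root, $m=n$. The short root $\e_{n-1}$ has the long root $\e_{n-1}+\e_1$ above it. So $S=\{\e_n-\e_1\}$, and $\mu$ has only two nonzero entries. This is a contradiction.

In type $C_n$, we number the weights so that $\e_j$ has degree $j-\frac12$, and put $\e_0=-\e_1$. The long root in $S$ is some $2\e_j$, and $m=2j$. By Lemma \ref{lem:good}(4), only the root vector of $\e_j+\e_{j+1}$ can fail to be good. By (\ref{eq:above}), $S\subset\{2\e_j,\ \e_{j-1}+\e_{j+1}\}$. These roots occupy three consecutive places. So $\eta$ is a root vector, contradicting Lemma \ref{lem:eta}.

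\subsubsection{Type $F_4$}
We write roots by their coordinates on the simple roots, the first two being long. Apart from the highest root, the positive long roots with no long root above them are $1100$, $1220$ and $1222$. So $m$ is $3$, $6$ or $8$. If $m=8$, then $\eta$ is a root vector, since $1242$ is the only root of height $9$.

If $m=3$, the other roots of height $2$ are $0110$ and $0011$. The long root $0120$ is above the first. The root $0111$ is above the second, and $e_{0111}$ is good because $0111$ is above no long root. So $S=\{1100\}$, and we put $\alpha=1110$. If $m=6$, the other roots of height $5$ are $1121$ and $0122$, and the long root $1122$ is above both. So $S=\{1220\}$, and we put $\alpha=1221$.

In both cases $\Ad(\exp e_\alpha)\mu=[e,\xi+s+w]$ with $s\in\g h$ and $w\in\g g(m)$. Here $s$ is a nonzero multiple of a fundamental weight: $2463$ if $m=3$, and $1232$ if $m=6$. Let $c\in\g h$ be annihilated by all roots of height $m$. It commutes with the nilpotent element $\xi+s+w$, so $\langle c,s\rangle=0$. Hence $s$ lies in the span of the roots of height $m$. But $2463$ is not in the span of $1110,0120,0111$, and $1232$ is not in the span of $1221,1122$.

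\subsection{The remaining orbits}
In the remaining cases $e$ is regular in a semisimple subalgebra $\g r=\bigoplus\g r_i$ of maximal rank. We take $\g h\subset\g r$, and write $(e,h,f)$ as a sum of triples $(e_i,h_i,f_i)$ in the simple ideals $\g r_i$. By (\ref{eq:ker}), $e_i,h_i\in\g q$. So $\mu$ is an eigenvector of each $h_i$. If $\mu$ lies in one $\g r_i$, the whole argument of section \ref{sec:reg} takes place in $\g r_i$ and gives a contradiction. (For $\g r_i=\g{sl}(2)$, this case is excluded by (\ref{eq:ker}).)

\subsubsection{Type $C_n$}
Let $V_i$ be the Jordan blocks. Then $\g r_i=\g{sp}(V_i)$ and $\g g=\g r\oplus\bigoplus_{i<j}V_i\otimes V_j$. A common eigenvector of the $h_i$ lies in $\g h$, or lies in one $\g r_i$, or is a short root vector in some $V_i\otimes V_j$. Since $S$ contains a long root, $\mu$ lies in one $\g r_i$.

\subsubsection{The orbit $F_4(a_1)$}
Here $\g r=B_4$ contains all long root vectors, and $\g g/\g r$ is the spin module. The roots of degree zero are $\pm\sigma$, where $\sigma=\frac12(\e_1-\e_2-\e_3+\e_4)$. They are short, so $m\ge2$. Let $\mu'$ be the component of $\mu$ in $\g r$.

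Let $\alpha$ be a long root of degree $m$. Apply Lemma \ref{lem:good}(1) to $e_\alpha$. Since $s$ is nilpotent, its component in $\g h$ is a multiple of $\sigma^\vee$. So $[e_\alpha,\mu']$ is a multiple of $[e,\sigma^\vee]$. Now $[e,\sigma^\vee]$ has three nonzero root components, whereas a long root of $B_4$ is above at most two roots. Hence $[e_\alpha,\mu']=0$.

Moreover $\mu'$ lies in $(\ad e)^2\g r$ and has a long root component. These are the only facts used above for type $B_n$, so we get the same contradiction.

\subsubsection{The orbit $F_4(a_2)$}
Here $\g r_1=C_3$, $\g r_2=A_1$ and $\g g=\g r\oplus(U\otimes\C^2)$, where $U\subset\Lambda^3\C^6$ has dimension $14$. The weights of $U$ are $\pm\e_1\pm\e_2\pm\e_3$, which give long roots, and $\pm\e_i$, which give short roots. The weight vectors $v_\pm$ of $\C^2$ have weights $\pm\e'$. The degrees of $\e_1,\e_2,\e_3,\e'$ are $\frac12,\frac32,\frac52,\frac12$.

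Under $(e_1,h_1,f_1)$ we have $U=U_{10}\oplus U_4$, where the indices are the dimensions. A nonzero homogeneous vector of $U_{10}$ has a nonzero component along every weight of its degree. Indeed, let $w_1,\dots,w_6$ be a basis of $\C^6$ with $f_1w_i=w_{i+1}$. Then $f_1^k(w_1\wedge w_2\wedge w_3)$ has positive coefficients on all basis trivectors of its degree.

The vector of degree zero in the three dimensional summand of $U_4\otimes\C^2$ lies in $\ker(\ad e)^2$. It is a sum $x+y$ of nonzero vectors $x\in U_4\otimes v_-$ and $y\in U_4\otimes v_+$. Since $\g q$ is a subalgebra containing the $h_i$ and the $e_i$, it contains $x$ and $y$, and then all of $U_4\otimes\C^2$ in degrees $\ge0$.

The vector $x$ is a sum of root vectors for the strongly orthogonal roots $\sigma_1=\e_3-\e_2-\e_1-\e'$ and $\sigma_2=\e_1-\e'$. Choose a compact form adapted to $\g h$ whose adjoint satisfies $e_i^*=f_i$. Then $y$ is proportional to $x^*$. So $\g h\cap\g q$ contains
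$$h'=[x,x^*]=c_1\sigma_1^\vee+c_2\sigma_2^\vee,\qquad c_1,c_2\ge0,\quad c_1+c_2>0 .$$

We may assume that $\mu\notin\g r$. Then $\mu=u\otimes v_\pm$, and $u\in U_{10}$ because $\mu\perp\g q$. Also $f_1u\ne0$, for otherwise $\eta$ would have degree $\le-6$, while $\g g(\le-6)=0$. By Lemma \ref{lem:good}(2) and (3), $f_1u\otimes v_\pm$ has no long root component. As $f_1u$ has negative degree, this degree must be $-\frac52$. So $u$ has degree $-\frac32$, and it involves both weights $-\e_3+\e_2-\e_1$ and $-\e_2$. On $h'$ these two weights differ by $c_1+c_2$. So $\mu$ is not an eigenvector of $h'$.

This last contradiction proves Proposition \ref{prop:cois}.\qed

\subsection{Proof of Theorem \ref{th:rigid}}\label{sec:proofrigid}
Since $Q\in J$, (2) implies (1) by (L2).

Assume (1). Each cyclic submodule of $M$ is a quotient of some
$$M_k=\DC/(\DC J^k+\DC\square^k).$$
Proposition \ref{prop:cois} applies to the characteristic variety of $M_k$. This variety therefore lies in the union of the conormal bundles of the nilpotent orbits. So $M_k$ is holonomic, and $\End_\DC(M_k)$ is finite dimensional.

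Right multiplication by $\tau(U(\g g))$ preserves the left ideal defining $M_k$, so it acts by endomorphisms of $M_k$. Hence $\tau(U(\g g))\cdot1$ is finite dimensional. Thus $\g g$ acts locally finitely on $M$, the action integrates to $G$, and $M$ is equivariant. By (L1), $M$ is a direct sum of modules $M(\OC,\LC)$.

On each summand the operator $e^{\square/2}e^{Q/2}e^{\square/2}$ is well defined and invertible. In orthonormal coordinates it conjugates $x_i$ to $\partial_i$ and $\partial_i$ to $-x_i$. So each summand is isomorphic to its Fourier transform, and it is cuspidal by (L2).\qed

\subsection{Invariant differential operators}
Let $B=\DC^G$. For a cuspidal pair $c$ and an irreducible $G$-module $V$, we consider the $B$-module $W(c,V)=\Hom_G(V,M_c)$.

\begin{theo}\label{th:fd}
\begin{enumerate}
\item Every finite dimensional $B$-module is completely reducible.
\item The nonzero $W(c,V)$ form a complete list, without repetition, of the simple finite dimensional $B$-modules.
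\item If $G$ has a cuspidal pair, the annihilators of these modules have zero intersection. Otherwise $B$ has no nonzero finite dimensional module.
\end{enumerate}
\end{theo}

So $B$ is an FCR-algebra in the sense of Kraft and Small \cite{KS94} exactly when each simple factor of $G$ occurs in (L3).

\begin{proof}
We first show that $W(c,V)$ is finite dimensional. The module $M_c$ is generated by a finite dimensional $G$-submodule. For the resulting Bernstein filtration, $\gr M_c$ is supported on the pairs $(X,\xi)$ of commuting nilpotent elements. Such a pair lies in the nilradical of a Borel subalgebra, so all homogeneous invariants of positive degree vanish on it. Hence $\Hom_G(V,\gr M_c)$ is a finitely generated $\C[\g g\times\g g]^G$-module supported at the origin. It is therefore finite dimensional.

Next we use a standard duality argument (cf. \cite[\S4.2]{GW09}). Let $M$ be a finite direct sum of distinct cuspidal modules. Let $\phi\in\Hom_G(V,M)$ have nonzero projection to each of them. Then the map $\DC\otimes V\to M$ defined by $\phi$ is surjective. So any $\phi'\in\Hom_G(V,M)$ comes from an element of $(\DC\otimes\End V)^G$. Lift it to $\sum d_i\otimes u_i\in(\DC\otimes U(\g g))^G$. Then $b=\sum d_i\tau(u_i)$ lies in $B$, and $b\phi=\phi'$.

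With one summand, this shows that a nonzero $W(c,V)$ is simple. With two summands, it shows that nonzero modules $W(c,V)$ and $W(c',V)$ are not isomorphic for $c\ne c'$. Finally, the image in $B$ of the center of $U(\g g)$ separates the different $V$.

Now let $W$ be a finite dimensional $B$-module. Since $E\in B$, every homogeneous element of $B$ of nonzero degree acts nilpotently on $W$. Invariant polynomials and $\square$ act locally nilpotently on $\DC$ by commutators. So $\DC\otimes_BW$ satisfies condition (1) of Theorem \ref{th:rigid}. As a $B$-module, it is thus a direct sum of modules $W(c,V)$. It contains $W$, because $B$ is a direct summand of $\DC$ as a $B$-bimodule. This proves (1) and (2). Assertion (3) follows, since $\DC$ is a simple ring and so acts faithfully on each $M_c$.
\end{proof}

\section{The nilpotent cone II: generalized functions}

Let $\g g$ be real semisimple. The symbols $G$, $\NC$, $J$, $\DC$ now refer to $\g g_\C$. We denote by $\HC(\g g)$ the space of generalized functions on $\g g$ which are supported in $\NC$ and annihilated by a power of $\square$. No invariance or growth condition is imposed.

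\begin{theo}\label{th:real}
There is an isomorphism of $\DC$-modules
$$\HC(\g g)\simeq\bigoplus_{c=(\OC,\LC)\ \mathrm{cuspidal}}M_c\otimes H^0(\OC\cap\g g,\LC^*).$$
In particular, the elements of $\HC(\g g)$ are tempered and are finite under the adjoint action.
\end{theo}

\subsection{Proof of Theorem \ref{th:real}}
Let $\SC'$ be the space of tempered generalized functions on $\g g$.

\begin{lemme}\label{lem:ext}
Let $\OC$ be any $G$-orbit in $\g g_\C$. If $M=M(\OC,\LC)$ is clean, then $\Hom_\DC(M,\SC')\simeq H^0(\OC\cap\g g,\LC^*)$.
\end{lemme}

\begin{proof}
Put $\partial\OC=\overline\OC\setminus\OC$, and let $K\subset\SC'$ consist of the elements supported in $\partial\OC$. Each of them is annihilated by a power of the ideal of $\partial\OC$. Since $M$ is a $!$-extension, $\Ext^i_\DC(M,K)=0$ for all $i$. So $\Hom_\DC(M,\SC')=\Hom_\DC(M,\SC'/K)$.

Outside $\partial\OC$, the module $M$ is the direct image of $\LC$ under a closed embedding. Its local solutions in generalized functions are the products of a horizontal section of $\LC^*$ with the Dirac function of $\OC\cap\g g$. There is no orientation twist, because $\OC\cap\g g$ is symplectic. Since $\LC$ has finite monodromy, these solutions are algebraic. So every solution on $\g g\setminus\partial\OC$ has moderate growth and takes its values in $\SC'/K$.
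\end{proof}

Let $T\in\HC(\g g)$. On a ball centered at $0$, it has finite order, so a power of $J$ annihilates it there. By Theorem \ref{th:rigid} and (L1), $E$ is locally finite on the $\DC$-module generated by this restriction. An $E$-finite generalized function on the ball which vanishes near $0$ is zero. So the annihilator of $T$ in $\DC$ is the same on all such balls. Hence $T$ is annihilated by a power of $J$ on all of $\g g$. It is also $E$-finite, and therefore tempered.

Theorem \ref{th:rigid} now gives $\HC(\g g)\simeq\bigoplus_cM_c\otimes\Hom_\DC(M_c,\SC')$. We conclude by (L2) and Lemma \ref{lem:ext}.\qed

\subsection{Examples}
Let $G_\R\subset G$ be the connected subgroup with Lie algebra $\g g$. The sections of $\LC^*$ on a real orbit $G_\R\cdot e$ are the vectors of the fiber fixed by the stabilizer of $e$ in $G_\R$. For $\g{sl}(3,\R)$ there is one regular nilpotent orbit, and its stabilizer is connected. So $\HC(\g{sl}(3,\R))$ is the sum of the two cuspidal modules. In the opposite direction we have:

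\begin{coro}\label{cor:van}
Let $\g g\ne0$.
\begin{enumerate}
\item If $\g g$ is a real form of $\g{sp}(2n,\C)$, $n\ge1$, then $\HC(\g g)=0$.
\item $\HC(\g g)$ has no nonzero invariant element.
\item If $SL(n)$, $n\ge2$, is a factor of $G$, its center fixes no nonzero element of $\HC(\g g)$.
\end{enumerate}
\end{coro}

\begin{proof}
In $\g{sp}(p,q)$ each size of complex Jordan block occurs an even number of times, so there is no distinguished element. Let $e\in\g{sp}(2n,\R)$ be distinguished. Then $\R^{2n}$ is an orthogonal sum of Jordan blocks. The real elements acting by $\pm1$ on each block meet every component of the stabilizer of $e$ in $G$. Since a cuspidal $\LC$ is irreducible and not trivial, it has no section on the real orbit. This proves (1).

By (L2), the elements of $\HC(\g g)$ are finite under $S(\g g)^{\g g}$. So an invariant one is locally integrable \cite{HC65}, and hence zero. Assertion (3) follows from (L3).
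\end{proof}

\subsection{The leading term of a singular solution}
The next lemma replaces Harish-Chandra's descent when there is no invariance. Its proof uses transport equations in the manner of Hadamard.

Let $\g m$ be a real vector space of dimension $d$, with a non degenerate quadratic form $Q$, Laplacian $\square_{\g m}$ and Euler operator $E$. Let $P\subset\g m$ be a convex open neighborhood of $0$, and let $U$ be an open subset of a real vector space. For a generalized function $T(Y,u)$ on $P\times U$ and $0<t\le1$, we put $T_t(Y,u)=T(tY,u)$.

\begin{lemme}\label{lem:lead}
Let $L$ be a second order operator on $P\times U$, with smooth matrix coefficients and scalar principal symbol. Assume that the gradient of $Q(Y)$ with respect to this symbol is $2E$. Let $T\ne0$ satisfy $LT=0$ and $Q^NT=0$ for some $N$. Then, for some real $c$ and some integer $k\ge0$, the limit
$$T^0=\lim_{t\to0}t^{-c}(\log t)^{-k}\,T_t$$
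exists and is nonzero. It is homogeneous in $Y$, and $\square_{\g m}T^0=0$.
\end{lemme}

\begin{proof}
Differentiate the hypothesis on the gradient at $Y=0$. It shows that the part of $L$ of order two in $\partial_Y$ equals $\square_{\g m}$ along $Y=0$. Hence $[L,Q]=4E+2d+b$, where $b$ is a matrix function vanishing for $Y=0$.

Integration along rays gives a smooth invertible matrix $g$ with $4E(g)+bg=0$ and $g(0,u)=1$. We replace $T$ and $L$ by $g^{-1}T$ and $g^{-1}Lg$. This does not change the limit, and now $b=0$. Commuting $L$ with $Q^j$ gives
\begin{equation}\label{eq:transport}
4j\Bigl(E+\frac d2-j+1\Bigr)Q^{j-1}T=L\,Q^jT\qquad(j\ge1).
\end{equation}

Say that $R$ \emph{has an expansion} if $R_t$ has an asymptotic expansion $\sum t^c(\log t)^kR_{c,k}$ in generalized functions as $t\to0$. Here $c\in-\frac d2+\mathbb Z$ is bounded below, and finitely many $k$ occur for each $c$. By Taylor's formula, this property is preserved by differential operators with smooth coefficients. It also passes from $(E-c)R$ to $R$, by integrating $(t\partial_t-c)R_t$ in $t$. By (\ref{eq:transport}) and descending induction on $j$, $T$ has an expansion.

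Take $N$ minimal. By (\ref{eq:transport}), $Q^{N-1}T$ is homogeneous, and it is nonzero. So the expansion of $T$ is not zero. Let $T^0$ be its leading coefficient. It is homogeneous. After the substitution $Y\mapsto tY$, the operator $t^2L$ tends to $\square_{\g m}$. So $\square_{\g m}T^0=0$.
\end{proof}

If $T$ only satisfies a nonzero polynomial equation in $L$, we apply the lemma to the vector $(T,LT,L^2T,\dots)$, with $L$ minus a companion matrix.

Suppose that $\g m$ is a semisimple Lie algebra and that $T$ has finite order and is supported in $\{Y\text{ nilpotent}\}$. Pair $T^0$ with a suitable test function of $u$, and extend the result to $\g m$ by homogeneity. We obtain a nonzero vector whose components lie in $\HC(\g m)$. Any invariance of $T$ under linear transformations of $Y$ and of the values passes to this vector.

\subsection{Supports of eigenfunctions}

\begin{theo}\label{th:supp}
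Let $\g g$ be real reductive and let $T$ be a $\square$-finite generalized function on $\g g$. Let $X\in\supp T$ have semisimple part $s$, and assume that $\dim\g g^s$ is minimal among the points of $\supp T$. Put $\g m=[\g g^s,\g g^s]$. Then $\g m=0$ or $\HC(\g m)\neq0$.
\end{theo}

\begin{proof}
Let $\g z$ be the center of $\g g^s$. Let $P\subset\g m$ be a thin convex neighborhood of the segment $[0,X-s]$, and let $U$ be a small neighborhood of $0$ in $[s,\g g]\times\g z$. The map
$$(Y,v,H)\mapsto\Ad(\exp v)(s+H+Y)$$
is a local diffeomorphism on $P\times U$. The pull-back of $T$ is nonzero, and we may assume that it has finite order. By minimality it is supported in $\{Y\text{ nilpotent}\}$.

The function $Q(Y)$ corresponds to a locally invariant function on $\g g$. Its gradient at $s+H+Y$ is $2Y$. By equivariance its gradient is $2E$ on all of $P\times U$. So Lemma \ref{lem:lead} applies to the pull-back of $\square$.
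\end{proof}

For example, by Corollary \ref{cor:van}(1), every $\square$-finite generalized function on $\g{sp}(4,\R)$ is determined by its restriction to the regular set, whether it is invariant or not.

\section{Uniqueness results for Lie superalgebras}

\begin{theo}\label{th:super}
\begin{enumerate}
\item Let $\g g$ be a real form of a superalgebra of section \ref{sec:list}, or a complex superalgebra of type I regarded as real. Let $\Omega\subset\g g_\0$ be an invariant open set which contains the semisimple parts of its elements. Let $F$ be an invariant $\square$-finite generalized function on $\g g$, defined on $\Omega$. If $F$ vanishes on the regular set, then $F=0$.
\item Let $\g g$ be a complex superalgebra of type II regarded as real. There is a nonzero invariant generalized function on $\g g$ which vanishes on the regular set and is an eigenfunction of all invariant differential operators with constant coefficients.
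\end{enumerate}
\end{theo}

\subsection{Example: a superPfaffian with singular support}\label{sec:ex}
Let $\g g$ be complex of type II, regarded as real. Its generalized functions take their values in $\Lambda(\g g_\1^*)\otimes\Lambda(\overline{\g g}{}_\1^{\,*})$. We call one \emph{holomorphically odd} if it has odd degree in the first factor.

\begin{lemme}\label{lem:odd}
An invariant holomorphically odd generalized function vanishes on the regular set.
\end{lemme}

\begin{proof}
On the regular set it is determined by its restriction to a Cartan subalgebra $\g h$ of $\g g_\0$. This restriction takes its values in the vectors annihilated by $\g h\times\overline{\g h}$. The element $-1$ of the factor $Sp(2n)$ or $SL(2)$ lies in $\exp\g h$ and acts by $-1$ on $\g g_\1$. So these vectors have even degree in the first factor.
\end{proof}

Let $V$ be a complex supervector space with a symplectic form $\omega$, with $V_\0\ne0$ and $\dim_\C V_\1$ odd. Put $\g g=\g{spo}(V)$. By \cite[\S3.7]{Lav04a}, the superPfaffian of the real space $(V,\operatorname{Re}\omega)$ can be restricted to $\g g$. Up to a constant, the restriction is
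$$F(X)=\int_Vd_V(v)\exp\Bigl(-\frac i2\operatorname{Re}\omega(v,Xv)\Bigr).$$
This is the Fourier transform of the invariant integral on the minimal nilpotent coadjoint orbit. So it is nonzero, invariant and harmonic. Changing the sign of the holomorphic odd coordinates of $V$ changes the sign of $d_V$. Hence $F$ is holomorphically odd, and it vanishes on the regular set.

\subsection{Proof of Theorem \ref{th:super}(1)}
Suppose that $F\neq0$. Its support is invariant and closed in $\Omega$, so it contains the semisimple parts of its elements. Choose a semisimple $s\in\supp F$ for which the total dimension of $\g k=\g g^s$ is minimal. Write $\g k_\0=\g z\oplus\g m$, with $\g z$ central in $\g k_\0$ and $\g m$ semisimple. Since $s$ is not regular, $\g m\ne0$.

\subsubsection{Restriction to $\g k$}
The map $(v,X)\mapsto\Ad(\exp v)X$ from $[s,\g g]\times\g k$ to $\g g$ is a local isomorphism of supermanifolds at $(0,s)$. The pull-back of $F$ does not depend on $v$. So $F$ has a restriction $F_{\g k}$ near $s$, which is nonzero and $\g k$-invariant.

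For $v=0$, the two factors have orthogonal images under the differential. Hence $(\square F)_{\g k}=LF_{\g k}$, where $L$ is the Laplacian of $\g k$ plus a first order operator. Seen as a matrix operator on $\g k_\0$, $L$ has the Laplacian of $\g k_\0$ as its principal part. We have $p(L)F_{\g k}=0$ for a polynomial $p$ of some degree $r\ge1$.

Let $s+H+Y$, with $H\in\g z$ and $Y\in\g m$, be a point of the support near $s$. By minimality, $H+Y_s$ is central in $\g k$, where $Y_s$ is the semisimple part of $Y$. So $Y$ is nilpotent and $H$ acts trivially on $\g k_\1$.

\subsubsection{Four constraints}
Let $\g m'$ be any simple ideal of $\g m$. We apply Lemma \ref{lem:lead} to the variable in $\g m'$, with the other even variables as parameters. We get a nonzero element of $\HC(\g m')\otimes\Lambda(\g k_\1^*)$ which is invariant under $\g m'$ and $\g z$. Since $\g z$ acts trivially on $\g m'$, it takes its values in the $\g z$-invariant part of $\Lambda(\g k_\1^*)$. The three parts of Corollary \ref{cor:van} give:

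\smallskip
(i) $\g m'$ is not a real form of $\g{sp}(2n,\C)$. This excludes the real forms of $A_1$ and $B_2$.

(ii) $\g m'$ acts nontrivially on $\g k_\1$.

(iii) If $\g m'_\C$ has a factor $\g{sl}(n)$, the center of $SL(n)$ does not act on $(\g k_\1)_\C$ through $\exp\g z_\C$.

\smallskip\noindent
We also have:

\smallskip
(iv) Every weight $\nu$ of $\g z_\C$ in $(\g k_\1)_\C$ satisfies $\langle\nu,\nu\rangle=0$.

\smallskip\noindent
Indeed, the linear function $\nu(H)$ vanishes on the support. Let $N\ge1$ be minimal with $\nu^NF_{\g k}=0$ on a fixed small neighborhood of $s$. Commuting $\nu$ past $p(L)$, we find that $0=\nu^{N+2r-1}p(L)F_{\g k}$ is a nonzero multiple of $\langle\nu,\nu\rangle^r\nu^{N-1}F_{\g k}$.

\subsubsection{The general linear case}
Let $\g g$ be a real form of $\g{gl}(m|n)$, or $\g{gl}(m|n,\C)$ itself. Then $\g k_\C$ is a product of superalgebras $\g{gl}(a|b)$. The center of each $SL(a)$ or $SL(b)$ lies in $\exp\g z_\C$. Since $\g m\neq0$, this contradicts (iii).

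\subsubsection{The orthosymplectic case}
Here $\g k_\C$ is a product of superalgebras $\g{gl}(a|b)$ and of one factor $\g{osp}(m'|2n')$, or of two such factors if $\g g$ is complex. By (iii), the factors $\g{gl}(a|b)$ do not contribute to $\g m$.

Let $\g g$ be a real form. The ideal $\g{sp}(2n')$ is stable under conjugation, so $n'=0$ by (i). Then $\g{so}(m')$ acts trivially on $\g k_\1$, so $m'\le2$ by (ii). Hence $\g m=0$, a contradiction.

Let $\g g=\g{osp}(2|2n,\C)$. Then $n'>0$ because $\g m\ne0$. If $m'=0$, this contradicts (ii). If $m'=2$, the weights of $\g{so}(2)$ contradict (iv).

\subsubsection{The exceptional case}
We can write $\g g_\0=\g a\oplus\g b$, where $\g a$ is a real form of $\g{sl}(2)$, and $(\g g_\1)_\C=\C^2\otimes U$. (For $D(2,1;\alpha)$, conjugation fixes at least one of the three simple ideals.) The type of $\g b$ is $A_1+A_1$, $G_2$ or $B_3$. Write $s=s_{\g a}+s_{\g b}$.

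By (i), $s_{\g a}\neq0$. By (ii), $\g k_\1\ne0$, and so $s_{\g b}\ne0$. Thus $\g m_\C$ is the derived algebra of a proper Levi subalgebra of $\g b_\C$. Its type is $A_1$, $B_2$, $A_2$, or $A_1+A_1$ with roots of different lengths. In every case its simple ideals are stable under conjugation. So (i) leaves only $A_2\subset B_3$.

In this case $U$ is the spin module. It has four distinct eigenspaces under $s_{\g b}$, and they are irreducible under $\g{sl}(3)$. So $(\g k_\1)_\C$ is the sum of two dual irreducible modules, on which $s_{\g a}$ acts by opposite nonzero scalars. The center of $SL(3)$ therefore acts through $\exp(\C s_{\g a})$. This contradicts (iii), and (1) is proved.\qed

\subsection{Proof of Theorem \ref{th:super}(2)}
We first work over $\C$. There is a semisimple $s\in\g g_\0$ whose centralizer $\g k$ has $[\g k_\0,\g k_\0]=\g{sl}(2)^r$ and $\g k_\1=(\C^2)^{\otimes r}$, with $r=1$ or $3$.
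\begin{itemize}
\item For $\g{osp}(2m+1|2n)$, take $s$ generic among the elements of a Cartan subalgebra which centralize $\g{osp}(1|2)$. For $G(3)$, take $s$ regular in $G_2$. Here $r=1$.
\item For $\g{osp}(2m|2n)$ with $m\ge2$, do the same with $\g{osp}(4|2)$. For $D(2,1;\alpha)$, take $s=0$. For $F(4)$, take $s=(1,1,0)$ in $\g{so}(7)$. Here $r=3$.
\end{itemize}
Let $e$ be regular nilpotent in $\g k_\0$, and put $x=s+e$. Then $\g g_\1^x=\g k_\1^e$ has dimension $1$ or $3$.

Let $G_\0$ be the simply connected group of $\g g_\0$, and let $\OC=G_\0\cdot x$. The stabilizer of $x$ preserves the Kirillov form on $\g g/\g g^x$. So it acts on $\Ber(\g g/\g g^x)$ by the character $\chi=\det_{\g g_\1/\g g_\1^x}$, which takes the values $\pm1$. Let $\LC$ be the corresponding local system on $\OC$.

The central element $-1$ of each factor $SL(2)$ has determinant $1$ on $\g g_\1/\g k_\1$. It acts by $-1$ on $\g k_\1/\g k_\1^e$, which has odd dimension. So $\chi$ takes the value $-1$ on it. Now $\overline\OC$ is a fiber bundle with fiber $(\C^2/\pm1)^r$, and $\LC$ restricts on the open part of the fiber to the product of the sign local systems. Hence $M=M(\OC,\LC)$ is clean.

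Consider the orbit of $x$ under the supergroup. Outside $\overline\OC\setminus\OC$, the direct image of $\LC$ from this orbit to $\g g$ is $M\otimes\Lambda(\g g_\1^*)$. This is because $\DC$-modules on a supermanifold and on its reduced space are equivalent, compatibly with direct images \cite{Pen83}. Inside this direct image, the sections annihilated by the ideal of the orbit form the line bundle $\LC\otimes\Ber(\text{normal bundle})$. By the choice of $\chi$, this line bundle has a nonzero invariant section $u$. By cleanness, $u$ extends uniquely to a $\g g$-invariant element of $M\otimes\Lambda(\g g_\1^*)$.

Locally, $u$ is the product of the odd equations of the orbit with the Dirac function of its even equations. There are $\dim\g g_\1^x$ odd equations, so $u$ has odd degree in $\Lambda(\g g_\1^*)$. Moreover $\varphi u=\varphi(x)u$ for every invariant polynomial $\varphi$ on $\g g$.

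Now regard $\g g$ as real. Its complexification is $\g g\times\overline{\g g}$. Let $M'$ be the exterior product of $M$ with its complex conjugate. It is simple and clean. Its local system restricts on the real points to $\LC\otimes\LC$, which is trivial. By Lemma \ref{lem:ext}, $M'$ embeds in the tempered generalized functions on $\g g_\0$.

The image of $u\otimes\overline u$ is nonzero, tempered, invariant and holomorphically odd. Each invariant polynomial multiplies it by a scalar. So its Fourier transform $F$ is a nonzero invariant eigenfunction of all invariant operators with constant coefficients. Since $\dim_\C\g g_\1$ is even, $F$ is again holomorphically odd. By Lemma \ref{lem:odd}, it vanishes on the regular set.\qed

\subsection{Restriction to Cartan subalgebras}

\begin{coro}
Let $\g g$ and $\Omega$ be as in Theorem \ref{th:super}(1). Let $F$ be an invariant generalized function on $\g g$, defined on $\Omega$ and finite under $S(\g g_\0)^{\g g_\0}$. Then $F$ is analytic on the regular set. It is determined by the ordinary functions obtained by restricting it to the regular parts of the Cartan subalgebras of $\g g_\0$.
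\end{coro}

\begin{proof}
The components of $F$ are finite under the adjoint action of $\g g_\0$ and under $S(\g g_\0)^{\g g_\0}$. So they satisfy a system whose characteristic variety lies in $\{(X,\xi)\,/\,[X,\xi]=0,\ \xi\text{ nilpotent}\}$. This system is elliptic on the regular set, so $F$ is analytic there.

If no even or odd root vanishes at a regular point $X$, then $\g g^X$ is a Cartan subalgebra of $\g g_\0$. By invariance, $F$ is determined near $X$ by its restriction to $\g g^X$. Such points are dense in the regular set. Finally, $\square$ is the sum of the Laplacian of $\g g_\0$ and a nilpotent operator which commutes with it. So $F$ is $\square$-finite, and Theorem \ref{th:super}(1) applies.
\end{proof}

\end{document}
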